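\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,parskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e_1}
\newcommand{\dd}{\mathbf d}
\newcommand{\M}{\mathcal M}
\newcommand{\EA}{E_{\mathrm{asym}}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Existence and non-existence of asymmetric Bloch walls\\ in soft ferromagnetic films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The asymmetric core of a domain wall in a soft ferromagnetic film is modelled by a divergence-free map from a strip into $\Sp^2$ that joins two directions at an angle $2\theta$. The asymmetric Bloch wall should minimize the Dirichlet energy among such maps with boundary winding number one. D\"oring, Ignat and Otto asked whether this minimum is attained for every $\theta\in(0,\frac\pi2]$. We prove that it is attained for $\theta$ close to $\frac\pi2$, so that the $180^\circ$ asymmetric Bloch wall exists, and that it is not attained for small $\theta$. For small angles the infimum equals the energy of the asymmetric N\'eel wall plus a universal constant, the cost of a bubble at the film surface. The main step is to show that an optimal bubble cannot point along the wall normal at infinity.
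\end{abstract}

{\small\textbf{Keywords:} micromagnetics, Bloch wall, prescribed degree, bubbling, eikonal equation.\\
\textbf{MSC:} 49J45, 58E20, 35F21, 82D40}

\section{Introduction}
\subsection{Model}
Let $\Omega=\R\times(0,2)$ be the cross-section of the film and let $\HH=\R\times(0,\infty)$. We write $z=(x,y)$; in the notation of \cite{DIO}, $x=x_1$ and $y=x_3+1$. A \emph{configuration} on $\Omega$ or $\HH$ is a map $m=(m_1,m_2,m_3)$ with values in $\Sp^2$ such that
\[
E(m):=\int|\nabla m|^2\,dz<\infty,\qquad \partial_xm_1+\partial_ym_3=0,\qquad m_3=0\ \text{ on the boundary.}
\]
A \emph{wall of angle} $\theta\in(0,\frac\pi2]$ is a configuration on $\Omega$ with
\[
m-m^\pm_\theta\in L^2(\Omega\cap\{\pm x>0\}),\qquad m^\pm_\theta=(\cos\theta,\pm\sin\theta,0).
\]
The mean of $m_1$ over each vertical segment is then $\cos\theta$. These walls form the class $X_0\cap X^\theta$ of \cite{DIO}, and their least energy is denoted by $\EA(\theta)$.

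Both domains are conformally equivalent to the disc. The boundary values of $(m_1,m_2)$ therefore define a map in $H^{1/2}(\Sp^1,\Sp^1)$. Its degree \cite{BN} is the \emph{winding number}
\[
W(m)=\frac1\pi\int\det\nabla(m_1,m_2)\,dz\in\Z .
\]
We study the infima
\[
I_n(\theta)=\inf\{E(m):\ m\text{ is a wall of angle }\theta,\ W(m)=n\}.
\]
Open problem 1 of D\"oring, Ignat and Otto \cite{DIO} asks whether $I_1(\theta)$ is attained for every $\theta\in(0,\frac\pi2]$. A minimizer is their proposed definition of the asymmetric Bloch wall.

\subsection{Results}
The answer depends on the angle.

\begin{thm}[Existence]\label{thm:ex}
There is $\theta^*<\frac\pi2$ such that $I_1(\theta)$ is attained for all $\theta\in[\theta^*,\frac\pi2]$. For these angles, every minimizing sequence has a subsequence that converges strongly in $\dot H^1$, after translations in $x$, to a minimizer. Every minimizer is a local minimizer of $E$ in the strong $\dot H^1$-topology among all walls of angle $\theta$.
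\end{thm}

A \emph{bubble} is a configuration on $\HH$ that, outside a bounded set, equals a constant with non-zero second component. Let
\[
b_n=\inf\{E(m):\ m\text{ is a bubble},\ W(m)=n\}.
\]
We will see that $4\pi|n|\le b_n<\infty$.

\begin{thm}[Non-existence]\label{thm:non}
For every integer $n\ne0$ there is $\theta_n>0$ such that, for $0<\theta<\theta_n$, the infimum $I_n(\theta)$ is not attained and
\[
I_n(\theta)=\EA(\theta)+b_n .
\]
\end{thm}

In particular, the question of \cite{DIO} has a negative answer.

As $\theta\to0$, walls converge locally to $\ee=(1,0,0)$, and their winding concentrates at the boundary. The issue is whether an optimal concentration profile can have the value $\ee$ at infinity. For a configuration $m$, put
\[
A_r=\{z\in\HH: r<|z|<2r\},\qquad e(r)=\int_{A_r}|\nabla m|^2,\qquad\beta(r)=\fint_{A_r}m_2 .
\]

\begin{prop}[Far field]\label{prop:far}
Let $m$ be a configuration on $\HH$ with $W(m)=n\neq0$. Then $E(m)\ge b_n$. If equality holds, then $\limsup_{r\to\infty}|\beta(r)|>0$.
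\end{prop}

A minimizing wall of small angle would thus contain a long neck that joins the far field of a profile to $\ee$. Stretching this neck lowers the energy, and this gives Theorem~\ref{thm:non}.

The difficulty in Proposition~\ref{prop:far} is that competitors are scarce. Where $m_2=0$, the two constraints on $m$ reduce to the eikonal equation for a stream function. Cut-off and projection destroy the curves on which $m_2$ changes sign, and we have no regularity theory for these curves. We construct competitors from exact solutions of a Hamilton--Jacobi equation, glued over infinitely many layers in a staggered pattern (Proposition~\ref{prop:ext}).

\subsection{Outlook}
Our thresholds $\theta_1$ and $\theta^*$ are not explicit, and we do not show that a single critical angle separates the two regimes. Theorem~\ref{thm:non} does not exclude non-minimizing critical points at small angles. We also leave open whether $I_1(\frac\pi2)<I_0(\frac\pi2)$, that is, whether the $180^\circ$ Bloch wall has less energy than all walls of N\'eel type.

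\subsection{Structure of the paper}
Section~\ref{sec:phys} describes the background. Section~\ref{sec:comp} contains elementary surgery, a profile decomposition and the proof of Theorem~\ref{thm:ex}. In Section~\ref{sec:non} we prove the extension result, Proposition~\ref{prop:far} and Theorem~\ref{thm:non}. The Appendix gives an explicit $180^\circ$ wall of energy below $8\pi$ and shows that $b_1$ is finite.

\section{Physical background}\label{sec:phys}
\textbf{Asymmetric walls.} LaBonte \cite{LB} and Hubert \cite{Hu} found that a $180^\circ$ wall in a film can avoid magnetic charges by forming a vortex in its cross-section. In this asymmetric Bloch wall the magnetization turns in opposite senses on the two surfaces, so $|W|=1$. An applied field decreases the wall angle and favours the asymmetric N\'eel wall, which has $W=0$; see \cite[Section 3.6.4]{HS}.

\textbf{The reduced model.} By \cite{DIO}, in the cross-over regime the least Landau--Lifshitz energy of a translation-invariant wall of angle $\alpha$ converges to
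\[
\min_\theta\big(\EA(\theta)+2\pi\lambda(\cos\theta-\cos\alpha)^2\big),
\]
where $\lambda$ measures the film thickness. The same paper shows that $\EA(\theta)$ is attained, that walls with $W=1$ exist for all angles, and that they contain a vortex. D\"oring and Ignat \cite[Theorem 1]{DI} proved that $\EA(\theta)=(4\pi+o(1))\theta^2$, and deduced that minimizers have $W=0$ for small $\theta$. We use this in the form
\begin{equation}\label{eq:DI}
I_0(\theta)=\EA(\theta)\ \text{ for small }\theta,\qquad \lim_{\theta\to0}I_0(\theta)=0 .
\end{equation}
They also computed critical points of Bloch type numerically, and conjectured local minimality in some range of angles. We know of no earlier result on the attainment of $I_1(\theta)$ for any angle.

\textbf{Prescribed degree.} Proving compactness by a strict energy inequality follows Brezis and Coron \cite{BC}. For Ginzburg--Landau energies with prescribed boundary degrees, the cost of losing degree is given by the price lemma of Berlyand and Mironescu \cite{BM}, and non-existence results appear in \cite{BGR}. Lemma~\ref{lem:prof} below is a variant of the profile decomposition for circle-valued maps, see Mironescu \cite{Mi}. In the harmonic map and Ginzburg--Landau problems the bubbles are explicit conformal maps. The divergence constraint breaks conformal invariance, and our bubbles are not explicit.

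\section{Compactness and existence of minimizers}\label{sec:comp}
Every configuration has a stream function $\psi$ with $\psi_y=m_1$, $\psi_x=-m_3$ and $\psi(\cdot,0)=0$. We write $u=m_2$ and $\phi=y-\psi$, so that
\begin{equation}\label{eq:eik}
|\nabla\psi|^2+u^2=1,\qquad 2\phi_y=|\nabla\phi|^2+u^2=|m-\ee|^2,\qquad|\nabla m|^2=|\nabla^2\psi|^2+|\nabla u|^2 .
\end{equation}
Dilations preserve $E$ and $W$. Each of the reflections $u\to-u$, $\psi\to-\psi$, $(x,m_3)\to(-x,-m_3)$ and, on $\Omega$, $(y,m_3)\to(2-y,-m_3)$ preserves $E$ and changes the sign of $W$.

Let $V$ be any finite-energy extension of the boundary values of $(m_1,m_2)$ with $|V|\le1$. For $G$ continuous on $\overline B_1$, the degree formula gives
\begin{equation}\label{eq:deg}
\int G(V)\det\nabla V=W(m)\int_{B_1}G .
\end{equation}
We have $|\det\nabla(m_1,m_2)|\le\frac12|m_3||\nabla m|^2$. Taking $V=(m_1,m_2)$ and $G(V)\uparrow(1-|V|^2)^{-1/2}$, we get
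\begin{equation}\label{eq:top}
E(m)\ge4\pi|W(m)|.
\end{equation}
Since $W$ is an integer, removing or adding pieces of total energy less than $2\pi$ does not affect the count of winding numbers. We use this without further comment.

\subsection{Surgery away from $\{m_2=0\}$}
\begin{lem}\label{lem:cut}
There are universal $c,C>0$ with the following property. Let $m$ be a configuration on $\HH$, or on $\Omega$ with $r\le1$. Suppose that $\beta(r)\ne0$ and $e(r)\le c\beta(r)^4$. Then there are a bubble $m^{\rm in}$ that equals $m$ in $B_r$ and is constant outside $B_{2r}$, and a configuration $m^{\rm out}$ that is constant in $B_r$ and equals $m$ outside $B_{2r}$. Both have energy at most $Ce(r)/\beta(r)^2$ in $A_r$.
\end{lem}
\begin{proof}
Let $r=1$. Choose $\varrho\in(\frac54,\frac74)$ such that $m$ is within $C\sqrt e$ of its mean over $A_1$ in $H^1(\partial B_\varrho\cap\HH)$, and $m_3$ vanishes at the ends of this arc. Write $m(\varrho,0)=(c_1,c_2,0)$. The odd extension of $\psi-c_1y$ has Cauchy data on $\partial B_\varrho$ of norm at most $C\sqrt e$ in $H^2\times H^1$. They are the Cauchy data of a function $w$, odd in $y$ and supported in $B_2\setminus \overline B_1$, with
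\[
\|w\|_{C^1}\le C\|w\|_{H^{5/2}}\le C\sqrt e .
\]
For $\tilde\psi=c_1y+w$ and $c$ small, we have $1-|\nabla\tilde\psi|^2\ge\beta^2/2$. So $\tilde u=\operatorname{sgn}\beta\,(1-|\nabla\tilde\psi|^2)^{1/2}$ agrees with $u$ on the arc, and $|\nabla\tilde u|\le C|\nabla^2w|/|\beta|$. Use $(\tilde\psi,\tilde u)$ outside $B_\varrho$ for $m^{\rm in}$, and inside $B_\varrho$ for $m^{\rm out}$.
\end{proof}

On $\HH$ we have $e(r)\to0$ as $r\to\infty$. Hence Lemma~\ref{lem:cut} shows that
\begin{equation}\label{eq:nondeg}
\limsup_{r\to\infty}|\beta(r)|>0\quad\Longrightarrow\quad E(m)\ge b_{W(m)} .
\end{equation}

\begin{lem}\label{lem:sub}
For all $n,n'\in\Z$ we have $b_n=b_{-n}<\infty$ and
\[
b_{n+n'}\le b_n+b_{n'},\qquad I_{n+n'}(\theta)\le I_n(\theta)+b_{n'} .
\]
\end{lem}
\begin{proof}
A wall is arbitrarily close to $m_\theta^+$ in $H^1$ on suitable vertical segments far to the right. Apply the preceding construction there to the odd $4$-periodic extension of $\psi-y\cos\theta$. This makes the wall constant for large $x$, at arbitrarily small cost.

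It thus suffices to insert a bubble with far field $(c_1',c_2',0)$ into a half-disc on which a configuration equals $(c_1,c_2,0)$, with $c_2\ne0$. By two reflections we may assume $c_2c_2'>0$. Join the two constants by $\psi=y\,a(L^{-1}\log|z|)$, where $a$ is smooth and monotone, $a=c_1'$ on $(-\infty,-2]$ and $a=c_1$ on $[-1,\infty)$. This neck has energy $O(1/L)$. Place the rescaled bubble at its centre.

Finally, $b_1<\infty$ is shown in the Appendix, and subadditivity gives $b_n<\infty$.
\end{proof}

\subsection{Compactness}
\begin{lem}\label{lem:prof}
Let $m_k$ be configurations on $\Omega$ of bounded energy, with weak limit $\omega^0$. Along a subsequence there are finitely many further profiles $\omega^i$, $i\geq1$, with $W(\omega^i)\ne0$. Each is a weak limit either of horizontal translates of $m_k$ on $\Omega$, or of $m_k(p_k^i\pm\rho_k^i\,\cdot)$ on $\HH$, where $p_k^i\in\partial\Omega$ and $\rho^i_k\to0$. Compact subsets of the domains of different profiles correspond to disjoint subsets of $\Omega$ for large $k$, and
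\[
W(m_k)=\sum_{i\ge0}W(\omega^i),\qquad\liminf_kE(m_k)\ge\sum_{i\ge0}E(\omega^i).
\]
\end{lem}
\begin{proof}
Let $V_k$ be the bounded harmonic extension of the boundary values of $(m_{1,k},m_{2,k})$. Suppose $|V_k(z)|\le\frac12$, and map $(\Omega,z)$ conformally to $(B_1,0)$. The Fourier coefficients of the boundary values satisfy $\sum|a_j|^2=1$, $|a_0|\le\frac12$ and $\sum|j||a_j|^2\le C$. Hence the modes $1\le|j|\le4C$ carry mass at least $\frac12$, and $\int_{B_{1/2}}|\nabla V_k|^2\ge c>0$.

It follows that, along a subsequence, $\{|V_k|\le\frac12\}$ is covered by a fixed number of hyperbolic discs of a fixed radius $R$, whose centres $z_k^i$ have diverging mutual hyperbolic distances. We may include $z_k^0=(0,1)$ among the centres. Put $\rho_k^i=\operatorname{dist}(z_k^i,\partial\Omega)$. If $\rho_k^i\to0$, rescale around the nearest boundary point, with the minus sign on the upper side of $\Omega$. Otherwise translate. Passing to weak limits gives the profiles, the disjointness and the energy inequality.

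The rescaled traces converge in $L^2_{\rm loc}$. So the rescaled $V_k$ converge locally smoothly to the harmonic extension $V^i$ belonging to $\omega^i$, and $|V^i|\ge\frac12$ outside the limiting disc of radius $R$. Formula \eqref{eq:deg}, with $G$ supported in $B_{1/2}$, shows that $W(m_k)\to\sum W(\omega^i)$. Finally, discard the profiles with $i\ge1$ and $W(\omega^i)=0$.
\end{proof}

\subsection{Existence of minimizers. Proof of Theorem~\ref{thm:ex}}
\textbf{Step 1:} \emph{Every wall satisfies $E(m)\ge4\pi\sin^2\theta$.} This is the leading term found in \cite{DI}, and we include a proof for all angles. Rescale the strip to width $\pi$, and let $\|\cdot\|$ be the $L^2$ norm in $y$ with normalized measure. The map $v=(m-\cos\theta\,\ee)/\sin\theta$ has $\|v\|=1$ for every $x$. Let $\mu(x)$ be the mean of $v_2$. Since $v_1$ has mean zero and $v_3$ vanishes on the boundary, $\|v_y\|^2\ge1-\mu^2$. Since $v_x$ is orthogonal to $v$, we have $\mu'^2\le(1-\mu^2)\|v_x\|^2$. Thus $\|\nabla v\|^2\ge2|\mu'|$. As $\mu$ runs from $-1$ to $1$, the bound follows.

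\textbf{Step 2:} \emph{Upper bound.} Proposition~\ref{prop:wall} in the Appendix gives a wall $m$ of angle $\frac\pi2$ with $W(m)=1$ and $E(m)<8\pi$. We apply a Lorentz boost to the graph of its stream function:
\[
\tilde y=\frac{y+\psi\cos\theta}{\sin\theta},\qquad\tilde\psi(x,\tilde y)=\frac{\psi+y\cos\theta}{\sin\theta},\qquad
\tilde m(x,\tilde y)=\frac{(m_1+\cos\theta,\ m_2\sin\theta,\ m_3\sin\theta)}{1+m_1\cos\theta}.
\]
The change of variables is a bi-Lipschitz map onto a strip, and $\tilde\psi$ is the stream function of the unit vector field $\tilde m$. After a dilation, $\tilde m$ is a wall of angle $\theta$ and winding number one. As $\theta\to\frac\pi2$, the differentials of the transformations of the domain and of the sphere tend uniformly to the identity, so $E(\tilde m)\to E(m)$. Therefore
\begin{equation}\label{eq:strict}
I_1(\theta)<4\pi\sin^2\theta+4\pi\qquad\text{for $\theta$ close to }\tfrac\pi2 .
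\end{equation}

\textbf{Step 3:} \emph{Conclusion.} By \cite[Proposition 1(iii)]{DIO}, a sequence of walls of angle $\theta$ and bounded energy converges weakly, up to translations and a subsequence, to a wall $m$ of the same angle. For a minimizing sequence, Lemma~\ref{lem:prof} and \eqref{eq:top} give
\[
I_1(\theta)\ge E(m)+4\pi|1-W(m)| .
\]
Step 1 and \eqref{eq:strict} force $W(m)=1$. So $m$ is a minimizer, and the convergence is strong because the energies converge. Local minimality holds because $W$ is locally constant in the strong topology. \qed

\section{Proof of non-existence}\label{sec:non}
\subsection{Extension of configurations close to $\ee$}
Let $\Gamma\colon\R\to[0,\infty)$ be Lipschitz, and suppose that $I=\{\Gamma>0\}$ is a bounded interval. Let $\Sigma$ be the graph of $\Gamma$ over $\bar I$, and let $D=\{y>\Gamma(x)\}$. Fix an even mollifier $\eta$ supported in $(-1,1)$, and put $\eta_\ell=\ell^{-1}\eta(\cdot/\ell)$.

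The next result says that, to leading order, $m_2$ can be prescribed freely in $D$, sign changes included. The additional cost depends on the trace of $m_3$, which the constraint transports upwards.

\begin{prop}[Extension]\label{prop:ext}
Let $m_k$ be configurations on $\HH$ and let $\eps=\eps_k\to0$. Suppose that the traces of $(m_k-\ee)/\eps$ are bounded in $H^1(\Sigma)$ and converge uniformly to $(0,f,0)$, and that $m_{3,k}$ vanishes at the ends of $\Sigma$. Put $g_k(x)=m_{3,k}(x,\Gamma(x))$ for $x\in\R$, and suppose that for every $\lambda>0$
\begin{equation}\label{eq:wake}
\limsup_k\eps^{-2}\|\eta_{\lambda\eps}*g_k\|^2_{\dot H^1}\le\Lambda_1,\qquad
\limsup_k\eps^{-3}\|\eta_{\lambda\eps}*g_k\|^2_{\dot H^{1/2}}\le\Lambda_2 .
\end{equation}
Let $M,Y\ge1$ with $\Sigma\subset B_Y$. Let $F\in\dot H^1(D)$ satisfy $F=f$ on $\Sigma$ and $F=M$ outside $B_Y$. Then for large $k$ there are configurations $\tilde m_k$ that equal $m_k$ in $\HH\setminus D$, have $\tilde m_{2,k}\ge M\eps/2$ outside a bounded set, and satisfy
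\[
\limsup_k\ \eps^{-2}\int_D|\nabla\tilde m_k|^2\le\int_D|\nabla F|^2+C_0\Big(Y\Lambda_1+\frac{\Lambda_2}M\Big)
\]
with a universal constant $C_0$.
\end{prop}

\begin{proof}
Near $\ee$, the constraint \eqref{eq:eik} reads
\[
\phi_y=H(\phi_x,u),\qquad H(p,u)=1-\sqrt{1-p^2-u^2}.
\]
We solve this equation exactly with smoothed data, using finer smoothing closer to the boundary. Two solutions can be interpolated where $u\ne0$. We arrange that consecutive solutions coincide wherever $u$ may vanish.

Put $t=y-\Gamma(x)$, $t_j=4^{-j}$ and $\ell_j=\eps t_j^2$. We fix a large integer $J$, let $k\to\infty$, and finally let $J\to\infty$. The index $k$ is dropped. Constants $C$ may depend on $\Gamma$, $F$ and the bound in $H^1(\Sigma)$, but not on $k$, $j$ or $J$. For $\tau>0$, let $\chi_\tau$ be a smooth cut-off function with $\chi_\tau=0$ for $t\le\tau$, $\chi_\tau=1$ for $t\ge2\tau$ and $|\nabla^i\chi_\tau|\le C\tau^{-i}$.

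\textbf{Step 1:} \emph{Boundary data.} By approximation and a diagonal argument, we may assume
\[
F=M+\kappa_0(y)(f_0(x)-M)+F_1 .
\]
Here $f_0-M\in H^1(\R)$ has compact support, $\kappa_0$ is smooth, equal to $1$ for $y\le Y$ and supported in $\{y<2Y\}$, and $F_1\in C_c^\infty(D\cap\{y<2Y\})$. To see this, extend $f$ to some $f_0$ and approximate the remainder by smooth functions that vanish near $\Sigma$. Absorbing their trace on $\{y=0\}$ into $f_0$ leaves a function in $H^1_0$.

For $x\in I$, let $h,g,u_0$ be the traces of $\phi,\phi_x,u$ at $(x,\Gamma(x))$. Outside $I$ put $h=g=0$ and $u_0=\eps f_0$, with a correction near $\partial I$, of size $o(\eps)$ in $H^1$, that makes $u_0$ continuous. With $q=H(g,u_0)$ we have
\begin{equation}\label{eq:comp}
h'=g+\Gamma'q\quad\text{on }\R .
\end{equation}
Choose $R$ such that $F=M$, $u_0=M\eps$ and $\Gamma=0$ for $|x|\ge R-2$. Define
\[
\M_\ell(x)=\sup_{r\ge\ell}\fint_{x-r}^{x+r}\big(|u_0'|+|g'|+\eps\mathbf 1_{[-R,R]}\big).
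\]
This function decreases in $\ell$. It changes by a bounded factor if $x$ moves by $O(\ell)$, or if $\ell$ changes by a bounded factor. The Cauchy--Schwarz and maximal inequalities give
\begin{equation}\label{eq:max}
\M_\ell\le C\eps\ell^{-1/2},\qquad\|\M_\ell\|_{L^2}\le C\eps .
\end{equation}

\textbf{Step 2:} \emph{The prescribed second component.} Let $N_j$ and $N_j^*$ be the neighbourhoods of $t_j(\Z+\frac12)$ of radii $t_j/100$ and $t_j/50$. These grids are staggered:
\[
\operatorname{dist}(N_j^*,N_{j+1}^*)\ge t_j/10 .
\]
For $j\ge J$ we define a smooth function $U_j(x)$. On the component of $\R\setminus N_j$ containing $it_j$, $i\in\Z$, it equals $u_0(it_j)$ if $|u_0(it_j)|\ge\eps t_j$, and $\eps t_j$ otherwise. Across $N_j$ we interpolate with a fixed profile. Thus
\begin{equation}\label{eq:slack}
|U_j|\ge\eps t_j\quad\text{outside }N_j .
\end{equation}
Put $U_{J-1}=\eps\,\eta_{t_J}*f_0$, and let $F_J$ be $F$ with $f_0$ replaced by $\eta_{t_J}*f_0$. Define
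\[
\hat u=U_j+\chi_{2t_j}(U_{j-1}-U_j)\ \text{ for }t_j\le t\le4t_j,\ j\ge J,\qquad \hat u=\eps F_J\ \text{ for }t\ge4t_J .
\]
For large $J$ this function is smooth in $D$, and $|\hat u|\le C\eps$. Moreover,
\begin{gather}
|\hat u-u_0|+t|\nabla\hat u|+t^2|\nabla^2\hat u|\le Ct\M_t(x)\qquad\text{for }t\le2t_J,\label{eq:pot}\\
\limsup_k\eps^{-2}\int_{\{t>2t_J\}}|\nabla\hat u|^2\le\int_D|\nabla F_J|^2+Ct_J .\label{eq:pot2}
\end{gather}
For \eqref{eq:pot2} we used that $\|U_{J-1}-U_J\|_{L^2}\le C\eps t_J$ for large $k$.

\textbf{Step 3:} \emph{Smoothed Cauchy problems.} For $j>J$ choose cut-off functions $\vartheta_j(x)$ with $\vartheta_j=1$ on $N_{j-1}^*$, $\vartheta_j=0$ on $N_j^*$ and $|\vartheta_j^{(i)}|\le Ct_j^{-i}$. Put $\vartheta_J=0$ and
\[
S_jv=(1-\vartheta_j)\,\eta_{\ell_j}*v+\vartheta_j\,\eta_{\ell_{j-1}}*v,\qquad(\Gamma_j,h_j,u_j)=(S_j\Gamma,S_jh,S_ju_0),
\]
\[
\hat u_j=u_j+\big((1-\vartheta_j)\chi_{C_1\ell_j}+\vartheta_j\chi_{C_1\ell_{j-1}}\big)(\hat u-u_j).
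\]
Here $C_1$ is so large that $\hat u_j=u_j$ near the graph of $\Gamma_j$. Then $\hat u_j=\hat u$ for $t\ge32C_1\ell_j$, and $\hat u_j$ satisfies \eqref{eq:pot} with $t$ replaced by $\max(t,\ell_j)$. Consider the problem
\begin{equation}\label{eq:HJ}
\partial_y\phi_j=H(\partial_x\phi_j,\hat u_j)\ \text{ for }y>\Gamma_j(x),\qquad\phi_j(x,\Gamma_j(x))=h_j(x).
\end{equation}
By construction, \emph{the problems with indices $j$ and $j+1$ coincide over $N_j^*$.}

The initial value $g_j$ of $\partial_x\phi_j$ is the unique small solution of
\begin{equation}\label{eq:gj}
g_j+\Gamma_j'H(g_j,u_j)=h_j' .
\end{equation}
Fix $a\in\R$, and write $\ell=\ell_j$ and $\M=\M_\ell(a)$. Within distance $C\ell$ of $a$, the functions $g$ and $u_0$ oscillate by $O(\ell\M)$, and $q$ oscillates by $O(\eps\ell\M)$. By \eqref{eq:comp}, we have there
\[
h=h(a)+g(a)(x-a)+q(a)(\Gamma-\Gamma(a))+O(\ell^2\M).
\]
The operator $S_j$ preserves affine functions, and each derivative of its kernel costs a factor $C/\ell$. So at the point $a$,
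\[
h_j'=g+q\Gamma_j'+O(\ell\M),\quad h_j''=q\Gamma_j''+O(\M),\quad u_j=u_0+O(\ell\M),\quad u_j'=O(\M),
\]
and $|\Gamma_j'|+\ell|\Gamma_j''|\le C$. Inserting this into \eqref{eq:gj} and its derivative, we find
\begin{equation}\label{eq:init}
g_j(a)=g(a)+O(\ell\M),\qquad g_j'(a)=O(\M).
\end{equation}
For $j=J$ the operator $S_J$ is a convolution. Since $h'-q(a)\Gamma'=g+O(\eps\ell\M)$ near $a$, the same computation gives
\begin{equation}\label{eq:initJ}
g_J=\eta_\ell*g+O(\eps\ell\M),\qquad g_J'=(\eta_\ell*g)'+O(\eps\M).
\end{equation}

\textbf{Step 4:} \emph{Solution by characteristics.} Let $x=\xi(y)$ be the characteristic of \eqref{eq:HJ} that starts at $(a,\Gamma_j(a))$. Along it, $P=\partial_x\phi_j$ and $w=\partial_x^2\phi_j$ satisfy
\[
\dot\xi=-H_p,\quad\dot P=H_u\partial_x\hat u_j,\quad
\dot w=H_{pp}w^2+2H_{pu}w\,\partial_x\hat u_j+H_{uu}(\partial_x\hat u_j)^2+H_u\partial_x^2\hat u_j .
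\]
Initially $w=g_j'(a)+O(\eps\M)$. We follow the characteristic while $t\le\min(8t_j,2t_J)$. Put $\tau=\max(y-\Gamma_j(a),\ell)$. As long as $|P|\le C\eps$, we have $|\dot\xi|\le C\eps$, so $\tau$ is comparable to $\max(t,\ell)$. By \eqref{eq:max} and \eqref{eq:pot},
\[
|\dot P|\le C\eps\M_\tau(a),\qquad|\dot w|\le C\big(w^2+\eps\M_\tau(a)/\tau\big).
\]
Also $\M\le C\sqrt\eps/t_j$ and
\[
\int\frac{\M_\tau(a)}\tau\,dy\le C\min\Big(\frac{\sqrt\eps}{t_j},\ \M\log\frac1\ell\Big).
\]
A continuity argument therefore yields, for small $\eps$ and all $j\ge J$,
\begin{equation}\label{eq:char}
|P-g_j(a)|\le C\eps^2,\qquad|w|\le C\sqrt\eps/t_j,\qquad|w-g_j'(a)|\le C\sqrt\eps\,j\M .
\end{equation}
The quantity $|w|+|\partial_x\hat u_j|$, which controls the variation of $\log\partial_a\xi$, has integral $O(\sqrt\eps)$. Hence $\partial_a\xi=1+O(\sqrt\eps)$, the characteristics do not cross, and \eqref{eq:HJ} has a smooth solution in this range. Differentiating the equation gives
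\begin{equation}\label{eq:other}
|\nabla\partial_y\phi_j|\le C\eps(|w|+|\nabla\hat u_j|).
\end{equation}

\textbf{Step 5:} \emph{Gluing.} Let $v=\phi_j-\phi_{j+1}$. Within distance $C\ell$ of $(a,\Gamma(a))$, both solutions differ from the affine function $h(a)+g(a)(x-a)+q(a)(y-\Gamma(a))$ by $O(\ell^2\M)$, and their gradients differ from its gradient by $O(\ell\M)$. For $t\ge32C_1\ell$ they solve the same equation. There, along the characteristic of $\phi_j$,
\[
|\dot v|\le Cv_x^2,\qquad|\dot v_x|\le C\big(|\partial_x^2\phi_{j+1}|+|\hat u_x|\big)|v_x|\le C\sqrt\eps\,t_j^{-1}|v_x| ,
\]
and $|v_y|\le C\eps|v_x|$. By Gronwall's inequality,
\begin{equation}\label{eq:diff}
|v|\le C\ell^2\M,\qquad|\nabla v|\le C\ell\M\qquad\text{in }L_j:=\{t_j\le t\le2t_j\}.
\end{equation}
Moreover, $v=0$ in $L_j\cap\{x\in N_j\}$, because the characteristics that reach this set stay over $N_j^*$.

Put $\tilde\phi=\phi_{j+1}+\chi v$ in $L_j$, where $\chi=\chi_{t_j}$. Then $2\tilde\phi_y-|\nabla\tilde\phi|^2=\hat u^2+\mathcal E$ with
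\[
\mathcal E=\chi(1-\chi)|\nabla v|^2+2v\nabla\chi\cdot\big((0,1)-\nabla\phi_{j+1}-\chi\nabla v\big)-v^2|\nabla\chi|^2 .
\]
From \eqref{eq:char}--\eqref{eq:diff} and $\ell=\eps t_j^2$ we obtain
\[
|\mathcal E|\le C\ell^2\M/t_j\le C\sqrt\eps\,(\eps t_j)^2,\qquad|\nabla\mathcal E|\le C\ell\M/t_j=C\eps t_j\M .
\]
In $L_j$ we have $\hat u=U_j$, and $\mathcal E$ vanishes over $N_j$. By \eqref{eq:slack} we can define
\[
\tilde u=\operatorname{sgn}(\hat u)\sqrt{\hat u^2+\mathcal E},\qquad\text{and then}\quad|\tilde u-\hat u|\le\eps t_j,\quad|\nabla\tilde u|\le C\M .
\]
Between $L_j$ and $L_{j-1}$, $j>J$, put $(\tilde\phi,\tilde u)=(\phi_j,\hat u)$. The pair $(\tilde\phi,\tilde u)$ satisfies \eqref{eq:eik} exactly. Integrating in characteristic coordinates and using \eqref{eq:max}, we get
\begin{equation}\label{eq:layer}
\int_{\{0<t<2t_J\}}|\nabla\tilde m|^2\le C\eps^2\sum_{j\ge J}j^2t_j .
\end{equation}
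As $t\to0$ we have $\tilde\phi\to h$ and $\tilde u\to u_0$. The trace $p$ of $\tilde\phi_x$ is a small solution of $p+\Gamma'H(p,u_0)=h'$, so it equals $g$. Thus $\tilde m$ matches $m$ on $\Sigma$, and $\tilde m_3=0$ on the rest of $\partial D$.

\textbf{Step 6:} \emph{The outermost solution.} For $t\ge2t_J$ we have $|\nabla\hat u|+|\nabla^2\hat u|\le C_J\eps\mathbf 1_{\{|x|\le R-1\}}$. So Step 4 continues $\phi_J$ up to $y=3Y$, with constants that now depend on $J$. Put $g^*=\eta_{\ell_J}*g$, and note that $\ell_J=\lambda\eps$ with $\lambda=t_J^2$. By \eqref{eq:initJ} and \eqref{eq:char},
\[
P=g^*(a)+O(\eps^2)=o(\eps),\qquad w=(g^*)'(a)+o(1)\M,\qquad\partial_a\xi=1+o(1).
\]
We use $(\tilde\phi,\tilde u)=(\phi_J,\hat u)$ in $\{t\ge2t_J,\ y\le2Y\}$. By \eqref{eq:wake} and \eqref{eq:other}, the integral of $|\nabla^2\phi_J|^2$ over this set is at most $(2Y\Lambda_1+o(1))\eps^2$.

Let $p=\partial_x\phi_J(\cdot,2Y)$, and regard $\xi$ at height $2Y$ as a function of $a$. The function $p\circ\xi-g^*$ is supported in $[-R,R]$. It has size $O(\eps^2)$ in $L^2$ and $o(\eps)$ in $\dot H^1$. Interpolation and the bi-Lipschitz change of variables $\xi$ give
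\begin{equation}\label{eq:half}
\|p\|_{\dot H^{1/2}}^2\le(\Lambda_2+o(1))\eps^3 .
\end{equation}

\textbf{Step 7:} \emph{The region $y\ge2Y$.} Here $\hat u$ equals the constant $\mu=M\eps$. Let $\Phi=\phi_J-H(0,\mu)y$, which vanishes for $|x|\ge R$, and let $\Phi_0=\Phi(\cdot,2Y)$. With $s=y-2Y$, put
\[
\tilde\phi=H(0,\mu)y+\Psi+\Theta,\qquad\Psi=\eta_{\mu s}*\Phi_0,\qquad\Theta=\kappa(s)(\Phi-\Phi_0),
\]
where the cut-off function $\kappa$ equals $1$ near $0$ and vanishes for $s\ge1$. Since $\eta$ is even, $\tilde\phi$ is $C^1$ across $s=0$.

We have $|\Psi_x|+\mu^{-1}|\Psi_y|\le C\|p\|_\infty=o(\eps)$. By Plancherel's theorem,
\[
\int_{\{s>0\}}\Psi_{xx}^2+\mu^{-2}\Psi_{xy}^2+\mu^{-4}\Psi_{yy}^2\le C_0\mu^{-1}\|p\|^2_{\dot H^{1/2}} .
\]
Next, $\Phi_y=H(\Phi_x,\mu)-H(0,\mu)$ and $\Phi_x=o(\eps)$. Hence $\Theta_x=o(\eps)$ and $\Theta_y=o(\eps^2)$ uniformly, $\|\nabla\Theta_y\|_{L^2}=o(\eps^2)$, and $\|\Theta_{xx}\|_{L^2}^2\le(4\Lambda_1+o(1))\eps^2$.

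It follows that $2\tilde\phi_y-|\nabla\tilde\phi|^2=\mu^2+o(\eps^2)$ uniformly. Its positive root $\tilde u$ satisfies $|\nabla\tilde u|\le2\mu^{-1}|\nabla\tilde\phi_y|+o(1)|\nabla^2\tilde\phi|$. By \eqref{eq:half}, the energy in $\{s>0\}$ is at most $C_0(\Lambda_1+\Lambda_2/M+o(1))\eps^2$. Add this to \eqref{eq:pot2}, \eqref{eq:layer} and the bound of Step 6, and let $J\to\infty$ along a diagonal sequence.
\end{proof}

\subsection{The far field. Proof of Proposition~\ref{prop:far}}
By \eqref{eq:nondeg}, it suffices to exclude that $E(m)\le b_n$ and $\beta(r)\to0$. In that case the mean of $m$ over $A_r$ has norm tending to one, and its third component tends to zero by the boundary condition. So it converges to $\ee$ or to $-\ee$. After a reflection, we may assume throughout this subsection that
\begin{equation}\label{eq:hyp}
W(m)=n\ne0,\qquad E(m)\le b_n,\qquad\fint_{A_r}|m-\ee|^2\to0\quad\text{as }r\to\infty .
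\end{equation}
In particular $\psi=y+o(|z|)$. By \eqref{eq:nondeg}, $E(m)\le E(\tilde m)$ whenever $W(\tilde m)=n$ and $\tilde m_2$ has a positive lower bound near infinity. Put $T(r)=\int_{\{|z|>r\}}|\nabla m|^2$, and fix $R_0$ with $T(R_0)<1$.

\begin{lem}\label{lem:sign}
Assume \eqref{eq:hyp}. Suppose that $u$ has a constant sign on a simple piecewise smooth arc in $\overline\HH\setminus B_{R_0}$ that joins the negative to the positive $x$-axis. Then $u=0$ outside a bounded set.
\end{lem}
\begin{proof}
By reflection, let $u>0$ on the arc. Replacing $u$ by $|u|$ outside the arc preserves \eqref{eq:hyp}. So we may assume $u\ge0$ outside some $B_R$, $R\geq R_0$.

\textbf{Step 1:} \emph{A variational inequality.} Let $w$ vanish in $B_R$ and on $\partial\HH$. Suppose that $\nabla w=a\nabla\psi+\dd$, where $a$ and $\dd$ are Lipschitz and
\[
|\dd|\le a/2,\qquad|\nabla a|+|\nabla\dd|\le C\sqrt a .
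\]
Suppose also that, outside a bounded set, $a$ is a positive constant and $\dd=0$. For small $\tau>0$,
\[
1-|\nabla(\psi-\tau w)|^2=p^2+2\tau G_\tau,\qquad p=(1-\tau a)u,
\]
where $G_\tau=a+\dd\cdot\nabla\psi-\frac\tau2(a^2+2a\,\dd\cdot\nabla\psi+|\dd|^2)\ge a/4$. Put $u_\tau=(p^2+2\tau G_\tau)^{1/2}$ outside $B_R$, and $u_\tau=u$ inside. Where $a>0$,
\[
\frac{|\nabla u_\tau|^2-|\nabla p|^2}{2\tau}
=\frac{-G_\tau|\nabla p|^2+p\nabla p\cdot\nabla G_\tau+\frac\tau2|\nabla G_\tau|^2}{p^2+2\tau G_\tau}\le\frac{|\nabla G_\tau|^2}{4G_\tau}.
\]
The right side has bounded support and is at most $C(1+|\nabla m|^2)$. Since $\nabla^2\psi\nabla\psi+u\nabla u=0$, we also have, in $L^1$,
\[
|\nabla^2(\psi-\tau w)|^2+|\nabla p|^2=|\nabla m|^2-2\tau\big(a|\nabla m|^2+\nabla^2\psi:\nabla\dd\big)+O(\tau^2).
\]
The pair $(\psi-\tau w,u_\tau)$ has winding number $n$, and $u_\tau$ has a positive lower bound near infinity. So its energy is at least $E(m)$. With $v=\log u$ and $G=a+\dd\cdot\nabla\psi$, Fatou's lemma gives
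\begin{equation}\label{eq:var}
\int_{\{u>0\}}\big(G|\nabla v|^2-\nabla v\cdot\nabla G\big)+\int\big(a|\nabla m|^2+\nabla^2\psi:\nabla\dd\big)\le\int_{\{u=0,\,a>0\}}\frac{|\nabla G|^2}{4G}.
\end{equation}

\textbf{Step 2:} \emph{$\log u$ has finite energy.} Take $w_0=\psi\,\zeta(\sqrt{1+x^2}+2|\psi|)$. Here $\zeta$ is the fourth power of a smooth non-decreasing function that vanishes on $[0,1+3R]$ and equals $1$ near infinity. Then
\[
a=\zeta+2|\psi|\zeta',\qquad\dd=\psi\zeta'\,\big(x/\sqrt{1+x^2},\,0\big)
\]
satisfy the conditions of Step 1, and $w_0=\psi$ outside some $B_{R_1}$, $R_1>1$. By \eqref{eq:var}, $\nabla v$ is square integrable on $\{u>0\}\setminus B_{R_1}$. Suppose that $u$ does not vanish identically outside $B_{R_1}$. Poincar\'e's inequality for $\log(u+\delta)$, with $\delta\downarrow0$, then shows that $u>0$ almost everywhere there and that $v\in\dot H^1(\HH\setminus B_{R_1})$.

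\textbf{Step 3:} \emph{$u$ decays slowly.} Write $z=e^{s+i\omega}$ and $s_1=\log R_1$. For large $S$ take $w=2w_0+h(s)\psi$, where $h=0$ for $s\le s_1$, $h'=1$ on $[s_1+1,S]$, $h'=0$ for $s\ge S+1$, $0\le h'\le1$ and $|h''|\le C$. Outside $B_{R_1}$ we have $a=2+h$ and $\dd=\psi h'\nabla s$. Since $|\psi|\le y$, we have $|\dd|\le1$, so Step 1 applies.

The part of \eqref{eq:var} outside $Q=\{s_1+1<s<S\}$ consists of non-negative terms on the left and terms that are bounded independently of $S$. In $Q$, both $a$ and $G$ equal $s+O(1)$. Since $\nabla v$ and $\nabla m$ are in $L^2$, we obtain
\[
\int_Qs\big(|\nabla v|^2+|\nabla m|^2\big)\le C+\int_Q\nabla v\cdot\nabla s+\int_Q\big(K_1|\nabla v|+K_2|\nabla m|\big),
\]
where
\[
K_1=\big|(\nabla s\cdot\nabla\psi)\nabla\psi+\psi\nabla^2s\,\nabla\psi\big|,\qquad K_2^2=u^2|\nabla s|^2+\psi^2|\nabla^2s|^2 .
\]
The function $|z|^2(K_1^2+K_2^2)$ is bounded. On rescaled annuli it converges in measure to its value for $\psi=y$, $u=0$, which is $\sin^22\omega+2\sin^2\omega$. Hence $\int_Q(K_1^2+K_2^2)/s=(\frac{3\pi}2+o(1))\log S$.

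Also $\int_Q\nabla v\cdot\nabla s=\pi\bar v(S)+O(1)$, where $\bar v(S)\le0$ is the mean of $v$ over the half-circle $\{s=S\}$. Young's inequality gives
\[
\frac1{10}\int_Qs|\nabla m|^2+\pi|\bar v(S)|\le\Big(\frac{5\pi}{12}+o(1)\Big)\log S .
\]
Let $\beta_j,e_j,T_j$ be the values of $\beta,e,T$ at $r=2^j$. By Jensen's inequality and $\frac5{12}<\frac37<\frac12$, we get for large $j$
\begin{equation}\label{eq:slow}
\beta_j\ge j^{-3/7},\qquad T_j\le Cj^{-1}\log j\le\beta_j^2 .
\end{equation}

\textbf{Step 4:} \emph{Conclusion.} We claim that $T_j\le Ce_j/\beta_j^2$. If $e_j\le c\beta_j^4$, this follows by comparing $m$ with the bubble $m^{\rm in}$ of Lemma~\ref{lem:cut}. Otherwise it follows from $T_j\le\beta_j^2$. Thus $T_{j+1}\le(1-cj^{-6/7})T_j$, and so $T_j\le C\exp(-cj^{1/7})$. Since $\beta_j\to0$, Poincar\'e's inequality gives $\beta_j\le C\sum_{l\ge j}\sqrt{T_l}$. This contradicts \eqref{eq:slow}.
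\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
We derive a contradiction from \eqref{eq:hyp}.

\textbf{Step 1:} \emph{Choice of scales.} By Lemma~\ref{lem:sign}, $u$ has a zero on almost every large half-circle. So does $m_3$, by the boundary condition. The mean of $m$ over $A_r$ lies within $C\sqrt{e(r)}$ of the sphere and tends to $\ee$. Poincar\'e's inequality therefore gives
\begin{equation}\label{eq:P}
\fint_{A_r}|m-\ee|^2\le Ce(r)\qquad\text{for large }r .
\end{equation}
We claim that $r^{3/2}T(r)$ is unbounded. Otherwise \eqref{eq:eik}, \eqref{eq:P} and the trace inequality on dyadic annuli would give
\[
\phi(x,\infty)=\frac12\int_0^\infty|m-\ee|^2\,dy\le C|x|^{-1/2}\qquad\text{for large }|x| .
\]
But $\psi$ is $1$-Lipschitz, so for any $z_0=(x_0,y_0)$
\[
\phi(x,y)\ge\phi(z_0)+(y-y_0)-|z-z_0|\longrightarrow\phi(z_0)\qquad\text{as }y\to\infty .
\]
Since $\phi\ge0$, this forces $\phi\equiv0$, contrary to $n\ne0$.

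Let $r_k$ maximize $r^{3/2}T(r)$ on $[0,k]$, so that $r_k\to\infty$. Put $m_k=m(r_k\,\cdot)$, $\eps^2=T(r_k)$ and $\nu_k=\eps^{-2}|\nabla m_k|^2dz$. Then
\[
\nu_k(\{|z|>1\})=1,\qquad\nu_k(\{|z|>r\})\le r^{-3/2}\quad\text{for }r\le1 .
\]
Along a subsequence, locally in $\overline\HH\setminus\{0\}$, the measures $\nu_k$ converge weakly to some $\nu$, and $(m_k-\ee)/\eps$ converges weakly in $H^1$. The first component of the limit vanishes, since $1-m_{1,k}=\frac12|m_k-\ee|^2$. By the divergence constraint, the third is then independent of $y$, and it vanishes on the boundary. So the limit is $(0,f,0)$, and by \eqref{eq:P}
\begin{equation}\label{eq:growth}
\fint_{A_r}f^2\le C\nu(\overline{A_r})\le C\max(1,r^{-3/2}).
\end{equation}

\textbf{Step 2:} \emph{Good curves.} For $0<L\le K$, $0<\delta\le L/2$ and $0<c<K$, consider the trapezoids
\[
\Gamma(x)=\big(\min\{K,\ K(L-|x|)/\delta\}+c\big)_+ .
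\]
As $c$ varies, the curves $\Sigma$ are disjoint and lie in the compact set
\[
Z=\{||x|-L|\le\delta,\ 0\le y\le2K\}\cup\{|x|\le2L,\ K\le y\le2K\}.
\]
By Fubini's theorem and Fatou's lemma, we can choose $c$ and a subsequence such that all $m_k$ restrict to $H^1$ maps on $\Sigma$, with $m_{3,k}=0$ at the ends, and
\[
\limsup_k\eps^{-2}\int_I|\nabla m_k|^2(x,\Gamma(x))\,dx\le\nu(Z)/K .
\]
Then $(m_k-\ee)/\eps$ is bounded in $H^1(\Sigma)$ and converges uniformly to $(0,f,0)$. The constraints imply
\begin{equation}\label{eq:transport}
\partial_ym_{3,k}=(m_k-\ee)\cdot\partial_xm_k .
\end{equation}
So $g_k'=\partial_xm_{3,k}+O(\eps|\nabla m_k|)$ on $I$, and the first bound in \eqref{eq:wake} holds with $\Lambda_1=\nu(Z)/K$.

\textbf{Step 3:} \emph{For any admissible $\Lambda_1$, the second bound in \eqref{eq:wake} holds with $\Lambda_2=C_L(1+K\Lambda_1)$.} Here $C_L$ depends only on $L$ and $m$. The set $D$ avoids $B_{L/2}$. So \eqref{eq:P} and the trace inequality give
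\begin{equation}\label{eq:vert}
\int_{\Gamma(x)}^Y|m_k-\ee|^2dy\le C_L\eps^2Y\qquad\text{for }|x|\le6L,\ Y\ge2K .
\end{equation}
Let $Y_i=2^{i+1}K$. Put $\gamma_0=\nu_k(D\cap\{y<Y_0\})$ and $\gamma_i=\nu_k(\{Y_{i-1}<y<Y_i\})$ for $i\ge1$, so that $\sum\gamma_i\le C_L$. For $i\ge1$ choose $Y\in(Y_{i-1},Y_i)$ with $\|\partial_xm_{3,k}(\cdot,Y)\|_{L^2}^2\le2\eps^2\gamma_i/Y_i$. Integrate \eqref{eq:transport} in $y$, and apply the Cauchy--Schwarz inequality and \eqref{eq:vert} in each layer. This gives
\begin{equation}\label{eq:Kf}
\|g_k-m_{3,k}(\cdot,Y)\|_{L^2(-6L,6L)}\le C_L\eps^2\sum_{l\le i}\sqrt{Y_l\gamma_l}.
\end{equation}
The function $g_k$ is supported in $[-2L,2L]$. For $\eps Y_{i-1}\le\sigma\le\eps Y_i$ and $\sigma\le4L$, it follows that
\[
\|g_k(\cdot+\sigma)-g_k\|_{L^2}\le C_L\eps^2\sum_{l\le i}\sqrt{Y_l\gamma_l}.
\]
The left side is constant for $\sigma\ge4L$, so the restriction $\sigma\le 4L$ can be dropped. Therefore
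\[
\int_{2\eps K}^\infty\|g_k(\cdot+\sigma)-g_k\|_{L^2}^2\frac{d\sigma}{\sigma^2}\le C_L\eps^3\sum_i\Big(\sum_{l\le i}2^{(l-i)/2}\sqrt{\gamma_l}\Big)^2\le C_L\eps^3 .
\]
Mollification preserves this bound. For $\eta_{\lambda\eps}*g_k$, the range $\sigma<2\eps K$ contributes at most $(2K\Lambda_1+o(1))\eps^3$. This proves the claim.

Now Proposition~\ref{prop:ext} applies. Since $E(m_k)\le E(\tilde m_k)$, we obtain for all $F,M,Y$ as in that proposition
\begin{equation}\label{eq:main}
\liminf_k\nu_k(D)\le\int_D|\nabla F|^2+C_0Y\Lambda_1+C_L\frac{1+K\Lambda_1}M .
\end{equation}
For $N>1$ we will use $Y=8NK$ and the function
\[
F_\infty=M\min\Big\{1,\frac{\log_+(|z|/8K)}{\log N}\Big\},\qquad\int_\HH|\nabla F_\infty|^2=\frac{\pi M^2}{\log N}.
\]

\textbf{Step 4:} \emph{$f$ is not identically zero.} Suppose $f\equiv0$, and take $L=K=2\delta=\frac18$. Then $\nu_k(D)\ge1$. For bounded $Y$, the left side of \eqref{eq:vert} is now $o(\eps^2)$ uniformly in $x$, by the trace inequality and strong convergence in $L^2_{\rm loc}$. So for fixed $i$ the left side of \eqref{eq:Kf} is $o(\eps^2)$, and
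\[
\|\eta_{\lambda\eps}*g_k\|_{\dot H^1}\le o(\eps)+C\eps Y_i^{-1/2}.
\]
As $i$ is arbitrary, we may take $\Lambda_1=0$. With $F=F_\infty$, inequality \eqref{eq:main} reads $1\le\pi M^2/\log N+C/M$. This fails if first $M$ and then $N$ is chosen large.

\textbf{Step 5:} \emph{$f$ is harmonic in $\{x\ne0\}$, with Neumann condition on $\{y=0\}$.} Choose $L$ with $\nu(\{|x|=L\})=0$. Let $\varphi$ be smooth with compact support in $\overline\HH\cap\{|x|>L\}$. For small $\delta$ and large $K$, use \eqref{eq:main} with $\Lambda_1=\nu(Z)/K$ and
\[
F=\chi(z/K)(f+\varphi)+F_\infty,
\]
where the cut-off function $\chi$ equals $1$ on $B_4$ and vanishes outside $B_8$. By \eqref{eq:growth}, the cut-off costs at most $C\nu(\overline{A_{4K}})$. As $K\to\infty$, we get
\[
\int_{\{|x|>L+\delta\}}|\nabla f|^2\le\int_{\{|x|>L-\delta\}}|\nabla(f+\varphi)|^2+o(1)+\frac{\pi M^2}{\log N}+C_L\Big(N\nu(Z)+\frac1M\Big).
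\]
Let $K\to\infty$ and then $\delta\to0$, so that $\nu(Z)\to0$. Then let $N\to\infty$ and finally $M\to\infty$. This gives
\[
\int_{\{|x|>L\}}|\nabla f|^2\le\int_{\{|x|>L\}}|\nabla(f+\varphi)|^2 .
\]
Since $L$ can be arbitrarily small, the claim follows.

\textbf{Step 6:} \emph{Conclusion.} Extend $f$ evenly in $y$. It is then harmonic in both half-planes $\{\pm x>0\}$. We use the following Phragm\'en--Lindel\"of principle. Let $v\ge0$ be subharmonic in $\{x>0\}$ and locally $H^1$ up to the boundary away from $0$. If $v$ has zero trace and $\fint_{B_{2r}\setminus B_r}v^2\mathbf 1_{\{x>0\}}\le C\max(1,r^{-3/2})$, then $v=0$. Indeed, $\iota(s)=\int_{-\pi/2}^{\pi/2}v(e^{s+i\omega})\cos\omega\,d\omega$ satisfies $\iota''\ge\iota$. By the maximum principle and the growth bound, $\iota\le\delta\cosh s$ for every $\delta>0$.

Applied to $v=|f(x,y)-f(-x,y)|$, the principle shows that $f$ is even in $x$. By Step 4 and uniqueness for the Cauchy problem, $f(x_0,0)\ne0$ for some $x_0>0$, say $f(x_0,0)>0$. Let $V$ be the component of $\{x>0,\ f>0\}$ that contains this point. It is symmetric in $y$. By the principle, the subharmonic function $f\mathbf 1_V$ has non-zero trace on the $y$-axis. So, for a set of heights $y>0$ of positive measure, $V$ contains a horizontal segment that ends on the axis and on which $f$ has a positive lower bound.

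Join such a segment to the positive $x$-axis by a polygon in $V$, and add the mirror image. We obtain a polygonal arc around the origin on which $f\ge c>0$. By Fubini's theorem and Fatou's lemma, the height and the other edges can be chosen so that $m_{2,k}/\eps$ is bounded in $H^1$ on every edge along a subsequence. It then converges uniformly to $f$, so $m_{2,k}>0$ on the arc for large $k$. By Lemma~\ref{lem:sign}, $u$ vanishes outside a bounded set. Hence $f\equiv0$, which contradicts Step 4.
\end{proof}

\subsection{Small angles. Proof of Theorem~\ref{thm:non}}
\begin{lem}\label{lem:split}
Let $n\ne0$ and $\alpha_k\to0$. Let $m_k$ be walls of angle $\alpha_k$ with $W(m_k)=n$ and $\delta_k:=E(m_k)-I_n(\alpha_k)\to0$. Then $I_n(\alpha_k)\to b_n$. Along a subsequence, $\delta_k>0$, and there are $n'\ne0$ and $C$ such that
\[
b_{n'}+I_{n-n'}(\alpha_k)\le I_n(\alpha_k)+C\delta_k .
\]
\end{lem}
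\begin{proof}
We pass to subsequences freely.

\textbf{Step 1:} \emph{The profiles are optimal.} For every $x$ we have $\int_0^2|m_k-\ee|^2dy=4(1-\cos\alpha_k)\to0$. So in Lemma~\ref{lem:prof} we have $\omega^0=\ee$, and all other profiles are defined on $\HH$. By Lemma~\ref{lem:sub}, Proposition~\ref{prop:far} and \eqref{eq:DI},
\[
b_n\le\sum_{i\geq1} b_{W(\omega^i)}\le\sum_{i\geq1} E(\omega^i)\le\liminf_kE(m_k)\le\limsup_kE(m_k)\le b_n .
\]
Thus $I_n(\alpha_k)\to b_n$ and $E(\omega^i)=b_{W(\omega^i)}$. Let $\rho_k=\rho_k^1$ be the largest of the scales. By symmetry we may assume $p_k^1=0$. Since the profiles account for all the energy,
\begin{equation}\label{eq:conc}
\int_{\Omega\setminus\bigcup_iB_{R_k\rho_k}(p_k^i)}|\nabla m_k|^2\to0\qquad\text{whenever }R_k\to\infty .
\end{equation}

\textbf{Step 2:} \emph{Finding a neck.} Let $\beta_k(r)$ and $e_k(r)$, $r\le1$, refer to $m_k$. By Proposition~\ref{prop:far} there are $\beta_*>0$ and radii $s_k$ with $\rho_k\ll s_k\ll1$ and $|\beta_k(s_k)|\ge\beta_*$. On the other hand, $\beta_k\to0$ locally uniformly in $(0,1]$.

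If $\rho_k\ll\sigma_k\ll1$, then all weak limits of $m_k(\sigma_k\,\cdot)$ are constant, by \eqref{eq:conc}. So $\beta_k$ changes by $o(1)$ when such a radius is multiplied by a factor bounded above and below. Choose an interval $[\beta',\beta'']\subset(0,\beta_*)$, $\beta'<\beta''$, that avoids the finitely many limits of $|\beta_k(|p_k^i|)|$, taken over those $i$ with $\rho_k\ll|p_k^i|\ll1$. By continuity there are $s_k<r_k<r_k'\ll1$ with
\[
|\beta_k(r_k)|=\beta'',\qquad|\beta_k(r_k')|=\beta',\qquad\beta'\le|\beta_k|\le\beta''\ \text{ on }[r_k,r_k'].
\]
By the choice of the interval, each $i$ satisfies $|p_k^i|\ll r_k$ or $|p_k^i|\gg r_k'$. By \eqref{eq:conc}, the energy of $m_k$ in $\{r_k<|z|<2r_k'\}$ tends to zero.

\textbf{Step 3:} \emph{Removing the neck.} Let $2^Nr_k\le r_k'<2^{N+1}r_k$, and put $a_j=e_k(2^jr_k)$. For $0\le i\le j\le N$, Lemma~\ref{lem:cut} gives a bubble $m^{\rm in}$ from the $i$-th annulus and a wall $m^{\rm out}$ from the $j$-th. Their winding numbers are $n'$ and $n-n'$, where $n'$ is independent of $i$, $j$ and, along a subsequence, of $k$. We have $n'\ne0$, since otherwise $I_n(\alpha_k)\le E(m^{\rm out})\le E(m_k)-E(\omega^1)+o(1)$. By Lemma~\ref{lem:sub},
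\begin{equation}\label{eq:neck}
I_n(\alpha_k)\le b_{n'}+I_{n-n'}(\alpha_k)\le I_n(\alpha_k)+\delta_k-\sum_{l=i}^ja_l+C(a_i+a_j),
\end{equation}
where $C$ depends only on $\beta'$.

Suppose that $a_j\ge\delta_k$ for all $j$. Then the sums $S_i=\sum_{l=i}^{N-i}a_l$ satisfy $S_i\le C(S_i-S_{i+1})$. So $a_j\le\vartheta^{\min(j,N-j)}S_0$ for some $\vartheta<1$ independent of $k$. Poincar\'e's inequality gives
\[
\beta''-\beta'\le C\sum_j\sqrt{a_j}+o(1)\le C\sqrt{S_0}+o(1)\to0,
\]
which is false. Hence, for large $k$, some $a_j$ is strictly less than $\delta_k$. In particular $\delta_k>0$, and \eqref{eq:neck} with $i=j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Minimizers along a sequence $\alpha_k\to0$ would have $\delta_k=0$, which Lemma~\ref{lem:split} excludes. This proves non-attainment.

By Lemma~\ref{lem:sub}, $I_n\le I_0+b_n$. Call $n$ exceptional if this inequality is strict along a sequence $\alpha_k\to0$. Since $b_0=0$, the integer $0$ is not exceptional. Suppose that exceptional integers exist, and choose one with the least $b_n$, which is possible by \eqref{eq:top}. Apply Lemma~\ref{lem:split} to walls with $\delta_k\le\frac1k(I_0(\alpha_k)+b_n-I_n(\alpha_k))$. For large $k$ in the subsequence,
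\[
b_{n'}+I_{n-n'}(\alpha_k)<I_0(\alpha_k)+b_n\le I_0(\alpha_k)+b_{n'}+b_{n-n'} .
\]
So $n-n'$ is exceptional as well. Letting $k\to\infty$ in the first inequality gives $b_{n-n'}\le b_n-b_{n'}<b_n$, a contradiction. Together with \eqref{eq:DI}, this proves the formula for $I_n(\theta)$.
\end{proof}

\appendix
\section*{Appendix}
\section{Construction of a $180^\circ$ wall with energy below $8\pi$}
Building trial walls from a stream function is Hubert's method \cite{Hu}. We use a product for which $1-|\nabla\psi|^2$ is a perfect square in the region where $m_2$ has to change sign along a curved line.

\begin{prop}\label{prop:wall}
There is a wall $m$ of angle $\frac\pi2$ with $W(m)=1$ and
$E(m)\le\frac{61}{12}\pi+\frac{177}{20}<8\pi$.
\end{prop}
\begin{proof}
We work on the strip $0<y<\pi+2$. Put $\psi=A(x)q(y)$, where
\[
q=\begin{cases}y,&y\le1,\\1+\sin(y-1),&1\le y\le\pi+1,\\\pi+2-y,&y\ge\pi+1,\end{cases}
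\qquad A=\frac1{\cosh kx},\qquad k=\begin{cases}1,&x<0,\\\frac12,&x>0.\end{cases}
\]
Both factors are $C^{1,1}$. Write $t=|\tanh kx|$, $\varrho=A^2=1-t^2$ and $c=q-1$. We have $A'^2=k^2\varrho t^2$, and $q'^2=q(2-q)=1-c^2$ where $q\ge1$. So $|\nabla\psi|^2+u^2=1$ holds for the continuous function
\[
u=\begin{cases}\operatorname{sgn}(x)\,t\sqrt{1-k^2q^2\varrho},&q\le1,\\
q\varrho-1,&q\ge1,\ x<0,\\
\big(\varrho c^2+\varrho t^2(1-q^2/4)+t^4\big)^{1/2},&q\ge1,\ x>0.\end{cases}
\]
The resulting map tends exponentially to $(0,\pm1,0)$. It passes through $\ee$ on one side of the strip and through $-\ee$ on the other, so $W=\pm1$. A reflection fixes the sign.

On each half-line, the substitution $|dx|=dt/(k\varrho)$ gives
\[
\int A^2=\frac1k,\quad\int A'^2=\frac k3,\quad\int A''^2=\frac{7k^3}{15},\quad\int\varrho^2=\frac2{3k},\quad\int\varrho'^2=\frac{8k}{15}.
\]
Also $\int q^2=\frac{3\pi}2+\frac{14}3$, $\int q'^2=\frac\pi2+2$ and $\int q''^2=\frac\pi2$. Hence
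\begin{equation}\label{eq:a1}
\int|\nabla^2\psi|^2=\frac{21}{40}\Big(\frac{3\pi}2+\frac{14}3\Big)+\Big(\frac\pi2+2\Big)+\frac{3\pi}2=\frac{223}{80}\pi+\frac{89}{20}.
\end{equation}

\emph{The two bands $q\le1$.} With $a=k^2q^2\le1$,
\[
u_t^2=\frac{(1-a+2at^2)^2}{1-a+at^2}\le1-a+4at^2,\qquad u_y^2=\frac{k^4q^2\varrho^2t^2}{1-a\varrho}\le k^4q^2\varrho^2 .
\]
So $\int u_x^2\,dx=k\int_0^1u_t^2(1-t^2)\,dt\le\frac{2k}3$ on each half-line. Summing over both bands and both half-lines,
\begin{equation}\label{eq:a2}
\int_{\{q\le1\}}|\nabla u|^2\le2+\frac12 .
\end{equation}

\emph{The left middle band.} Directly,
\begin{equation}\label{eq:a3}
\int_{\{q\ge1,\,x<0\}}|\nabla u|^2=\frac8{15}\Big(\frac{3\pi}2+4\Big)+\frac\pi3=\frac{17\pi+32}{15}.
\end{equation}

\emph{The right middle band.} Here $u$ is the length of the vector $(Ac,\ At\sqrt{1-q^2/4},\ t^2)$. Therefore
\[
\int_0^\infty u_x^2\,dx\le\frac12\Big(\frac{c^2}3+\frac7{15}\Big(1-\frac{q^2}4\Big)+\frac8{15}\Big).
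\]
Moreover $uu_y=\varrho q'(c-t^2q/4)$, and
\[
u^2-(c-t^2q/4)^2=\tfrac34t^2q(1-c)+\tfrac3{16}t^4q^2\ge0 .
\]
So $u_y^2\le\varrho^2q'^2$, and
\begin{equation}\label{eq:a4}
\int_{\{q\ge1,\,x>0\}}|\nabla u|^2\le\Big(\frac{119}{240}\pi-\frac7{30}\Big)+\frac{2\pi}3 .
\end{equation}
The right sides of \eqref{eq:a1}--\eqref{eq:a4} add up to $\frac{61}{12}\pi+\frac{177}{20}<24.9<8\pi$.
\end{proof}

\section{Finiteness of $b_1$}
We modify both factors of the preceding construction. Keep $q$ on $[0,\pi+\frac32]$, and continue it as a non-increasing $C^{1,1}$ function of bounded support, with $|q'|\le1$ and $\sqrt{1-q'^2}$ Lipschitz. Keep $A$ on $[-x_0,\infty)$, where $\cosh x_0=\sqrt2$. Continue it affinely, with slope $A'(-x_0)=\frac12$, down to its zero $x_*$, and then by odd reflection about $x_*$. Let $\psi=Aq$ on $\HH$.

For $x\ge-x_0$ and $y\ge\pi+\frac32$,
\[
1-|\nabla\psi|^2=t^2(1-k^2q^2\varrho)+\varrho(1-q'^2)
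\]
is a sum of squares of Lipschitz functions. For $x_*\le x\le-x_0$ we have $A^2\le\frac12$. There $1-|\nabla\psi|^2\ge\frac14$ if $q\le1$, and
\[
1-|\nabla\psi|^2=(2-q)\Big(\frac{2-q}4+\Big(\frac12-A^2\Big)q\Big)\qquad\text{if }q\ge1 .
\]
The square root of the last expression is Lipschitz, since $\sqrt{2-q}$ is. Thus $U=\sqrt{1-|\nabla\psi|^2}$ is continuous and has finite energy.

The function $U$ vanishes on the arc that consists of the segment $\{0\}\times[0,1]$, the curve $\{qA^2=1,\ -x_0\le x\le0,\ y\le1+\frac\pi2\}$, the segment $[x_*,-x_0]\times\{1+\frac\pi2\}$, and their mirror images about $x=x_*$. Put $u=-U$ inside this arc and $u=U$ outside. On $\partial\HH$, the vector $(m_1,m_2)=(A,u)$ runs once around the circle. Also $\beta(r)\to1$ as $r\to\infty$. By \eqref{eq:nondeg}, $b_1=b_{-1}\le E(m)<\infty$.

\end{document}
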